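# Elliptic Difference Schemes and Curved Boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let an elliptic boundary value problem on a smooth bounded domain $\Omega\subset\mathbb R^d$ be approximated by a local difference scheme on the grid $h\mathbb Z^d$. The boundary may cut the grid in an arbitrary way. Magnifying to unit mesh width and letting $h\to0$ produces operators on lattices and half-lattices, the *tangent models* of the scheme.

We prove that the scheme satisfies a Schauder estimate uniformly in $h$ if and only if every slowly growing solution of every tangent model is a polynomial satisfying the boundary conditions. This is the counterpart of the Shapiro–Lopatinskii condition for Cartesian grids on curved domains. It applies to systems of any order with general boundary conditions.

As applications, we prove stability and convergence of the fourth order scheme of Gibou and Fedkiw in dimensions two and three. We also find a well-posed problem for the Laplacian in $\mathbb R^3$ for which no local boundary closure of the seven-point stencil is stable.

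**Contents.** 1. Introduction. 2. Elliptic boundary value problems. 3. Difference schemes and their tangent models. 4. Stability criterion. 5. The Gibou–Fedkiw scheme. 6. An index obstruction.

## 1. Introduction

A difference scheme replaces an elliptic boundary value problem by a finite sum of shifts with variable coefficients,
$$(A_hu)(x)=\sum_{|k|\le R}a_h(x,k)\,u(x+hk),\qquad x\in\Lambda_h\subset h\mathbb Z^d .$$
The basic question is whether $A_h$ is *stable*, that is, invertible uniformly in $h$. Away from the boundary the theory is classical: ellipticity of the symbol of $A_h$ yields uniform interior estimates [TW68, BS83].

Estimates up to the boundary are also available when the boundary follows the grid. Johnson [Joh74] proved $L^p$ and Schauder estimates near plane boundary pieces parallel to the grid. Strikwerda, Wade and Bube [SWB90] treated systems in boundary-fitted coordinates. In these situations the model problem is invariant under tangential translations and can be studied by Fourier analysis.

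This invariance is lost when a curved boundary cuts a Cartesian grid. The rows of $A_h$ near the boundary then change from node to node without any periodicity. The known results give sufficient conditions for particular schemes or classes of schemes. They rest on monotonicity [SW38, BH64, HS25] or on discrete Sobolev estimates [Hac81, Hac83, Ste91]. For many high order schemes, stability is assessed through computed eigenvalues or heuristic conditioning criteria [DGJL17, CCCP26]. Han and Sim [HS25, §1] list several schemes whose convergence is unproved, among them that of Gibou and Fedkiw [GF05]. To our knowledge, no necessary and sufficient condition for stability on curved domains was known.

The purpose of this paper is to give such a condition. We proceed as follows.

Section 2 collects what we need about the continuous problem $LU=f$, $B_jU=g_j$. Here $L$ is a system of order $\ell$, and the boundary operators have order at most $\mu<\ell$.

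In Section 3 we define schemes, their Hölder norms and their tangent models $A$. The *discrete complementing condition* requires that
$$Av=0,\quad v(k)=O(|k|^\beta)\ \text{ for some }\beta<\mu+1$$
hold only for polynomials $v$ which satisfy the frozen homogeneous boundary conditions.

Section 4 contains the main result, Theorem 4.4:
$$\text{stability in } C^s \text{ for one, or for all, } s\in(\mu,\mu+1)\iff\text{discrete complementing condition}.$$
No symmetry, monotonicity or continuous dependence of the boundary rows on the geometry is assumed. Tangent models are a variant of limit operators [RRS04]. The proof adapts Simon's scaling method [Sim97] and the compactness method of Avellaneda and Lin [AL87]. Systems of mixed order and nonsmooth domains are not treated.

In Section 5 we verify the condition for the Gibou–Fedkiw scheme, with no restriction on how close a node may be to the boundary. The maximum norm error is $O(h^4)$, unless some grid chord contains exactly one node. In that case we obtain $O(h^3)$, and a local correction restores order four.

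Section 6 uses both directions of the criterion. Since the condition is local, a stable scheme can be twisted by a line bundle on the boundary. Together with the Riemann–Roch theorem, this shows that some well-posed problems have no stable boundary closure. The phenomenon resembles the Nielsen–Ninomiya theorem [NN81].

## 2. Elliptic boundary value problems

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded open set with smooth boundary. Let $\rho$ be the signed distance to $\partial\Omega$, positive in $\Omega$. We write $K(z,r)$ for closed balls. For non-integer $t>0$, $[U]_{t,E}$ denotes the Hölder seminorm on $E$, with exponent $t-\lfloor t\rfloor$, of the derivatives of $U$ of order $\lfloor t\rfloor$.

We consider an $N\times N$ system $L=\sum_{|\alpha|\le\ell}a_\alpha\partial^\alpha$ and boundary operators $B=(B_1,\dots,B_J)$. Each $B_j$ is a row of order $m_j$, and
$$\mu=\max_j m_j<\ell .$$
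All coefficients are smooth on $\mathbb R^d$. Throughout, $s\in(\mu,\mu+1)$.

For $p\in\overline\Omega$, let $L^0$ and $B^0$ be the principal parts frozen at $p$. A *model domain* $H$ at $p$ is either $\mathbb R^d$ or, if $p\in\partial\Omega$, an open half-space with the same inner normal as $\Omega$ at $p$. Conditions on $\partial H$ are void if $H=\mathbb R^d$.

**Assumption 2.1.** The operator $L$ is elliptic on $\overline\Omega$, and the Shapiro–Lopatinskii condition holds. That is, in coordinates with $H=\{(y',t):t>0\}$ and for $\xi'\ne0$, the operator $B^0$ maps the bounded solutions $e^{iy'\cdot\xi'}w(t)$ of $L^0V=0$ bijectively onto $\mathbb C^J$. Moreover, the problem $LU=0$, $BU=0$ has only the zero solution in $C^\mu(\overline\Omega)$.

Let $\mathcal P$ be the space of $\mathbb C^N$-valued polynomials of degree at most $\mu$, with a fixed norm. Put
$$\mathcal P_0=\{P\in\mathcal P: B^0P=0\text{ on }\partial H\}.$$

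**Lemma 2.2.** *Given polynomials $q_j$ on $\partial H$ of degree at most $\mu-m_j$, there is $Q\in\mathcal P$ with $B^0_jQ=q_j$ on $\partial H$.*

*Proof.* At $t=0$, write $B^0V=\mathcal B(\partial_{y'})(V,\partial_tV,\dots,\partial_t^\mu V)$. The matrix $\mathcal B(i\xi')$ has rank $J$ for $\xi'\ne0$. Cramer's rule gives a polynomial matrix $\mathcal C$ and a nonzero polynomial $c$ with $\mathcal B\mathcal C=c\,\mathrm{id}$. A nonzero constant coefficient operator maps the space of polynomials onto itself. Hence $B^0Q=q$ has a polynomial solution. Since each $B_j^0$ is homogeneous, we may discard the terms of degree greater than $\mu$. ∎

**Lemma 2.3.** *Let $V\in C^\mu(\overline H)$ satisfy $|V(y)|\le C(1+|y|)^\beta$ with $\beta<\mu+1$. Suppose that $L^0V=0$ in $H$ and that each $B^0_jV$ is a polynomial of degree at most $\mu-m_j$ on $\partial H$. Then $V\in\mathcal P$.*

*Proof.* As $L^0\mathcal P=0$, Lemma 2.2 allows us to assume $B^0V=0$. Mollify $V$ in the tangential variables. The result $V_\varepsilon$ is smooth on $\overline H$, because the equation can be solved for $\partial_t^\ell V_\varepsilon$. The local Schauder estimates of [ADN64], after scaling, give
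$$\sup_{H\cap K(0,r)}|\nabla^{\mu+1}V_\varepsilon|\le Cr^{-\mu-1}\sup_{H\cap K(0,2r)}|V_\varepsilon| .$$
Letting $r\to\infty$ shows that $V_\varepsilon\in\mathcal P$, and hence $V\in\mathcal P$. For $H=\mathbb R^d$, use the interior estimates. ∎

## 3. Difference schemes and their tangent models

### 3.1. Schemes

Fix $R\ge1$ and put $D_h=\{\rho\ge-Rh\}$. The mesh width $h$ runs through a set accumulating at $0$. Constants do not depend on $h$.

**Definition 3.1.** A *scheme* for $(L,B)$ consists of node sets $\Lambda_h\subset h\mathbb Z^d\cap D_h$, containing all grid points with $\rho>Rh$, and operators
$$(A_hu)(x)=\sum_{|k|\le R}a_h(x,k)u(x+hk)$$
on functions $u\colon\Lambda_h\to\mathbb C^N$. A node is *inner* if $\rho>2Rh$, and a *boundary node* otherwise. We require the following.

- **(S1)** The matrices $a_h(x,k)$ are uniformly bounded and vanish if $x+hk\notin\Lambda_h$.
- **(S2)** At inner nodes, $a_h(x,k)=a(x,k,h)$, where $a$ is smooth in $(x,h)\in\mathbb R^d\times[0,1]$. For all smooth $U$ and all $x$, one has $h^{-\ell}\sum_ka(x,k,h)U(x+hk)\to LU(x)$ as $h\to0$.
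- **(S3)** For each boundary node $x$ there are $\mathbb C^N$-valued measures $\nu_{j,x}$ on $\partial\Omega\cap K(x,3Rh)$, of uniformly bounded variation, such that $(\mathcal R_hg)(x)=\sum_jh^{m_j}\int g_j\,d\nu_{j,x}$ satisfies
$$|A_hP(x)-\mathcal R_h(BP)(x)|\le Ch^{\mu+1}\|P\|,\qquad P\in\mathcal P. \tag{3.1}$$

Thus $\mathcal R_h$ describes how the boundary data enter the right hand side. At inner nodes we put $\mathcal R_hg=0$. There $|A_hP|\le Ch^\ell\|P\|$, so (3.1) holds at all nodes.

**Example 3.2.** A ghost point equation imposes $h^{m_j}B_j$ on a local polynomial interpolant at a nearby boundary point. If its weights are bounded and the interpolation reproduces $\mathcal P$, it satisfies (S3) with a Dirac measure. For $B=\mathrm{id}$, condition (S3) is automatic: take Dirac measures weighted by the values of $A_h$ on the constant functions.

### 3.2. Tangent models

Let $h_n\to0$ and $x_n\in\Lambda_{h_n}$, and use the coordinate $y=(x-x_n)/h_n$. After passing to a subsequence:

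- $x_n$ converges to a point $p\in\overline\Omega$;
- the rescaled domains converge to a model domain $H$ at $p$;
- the rescaled node sets converge pointwise to a set $\Lambda\subset\mathbb Z^d$;
- the coefficients converge pointwise and the measures converge weakly.

We obtain a difference operator $A$ on $\Lambda$ and an operator $\mathcal R$ from functions on $\partial H$ to functions on $\Lambda$.

**Definition 3.3.** The triple $(H,\Lambda,A)$ is a *tangent model* of the scheme.

The set $\Lambda$ lies in the closed $R$-neighbourhood $D$ of $H$. At points of $H$ farther than $2R$ from $\partial H$, the operator $A$ has the constant coefficients $a(p,k,0)$. Applying (3.1) to $P((x-x_n)/h_n)$, whose norm is $O(h_n^{-\mu})$, gives
$$AP=\mathcal R(B^0P),\qquad P\in\mathcal P. \tag{3.2}$$
In particular, $A\mathcal P_0=0$.

**Definition 3.4.** The scheme satisfies the *discrete complementing condition* if, for every tangent model, every solution of $Av=0$ with $|v(k)|\le C(1+|k|)^\beta$ for some $\beta<\mu+1$ is the restriction of an element of $\mathcal P_0$.

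**Remark 3.5.** For $H=\mathbb R^d$, Fourier transformation shows that the condition is the invertibility of $\sum_ka(p,k,0)e^{ik\cdot\xi}$ for $\xi\notin2\pi\mathbb Z^d$. This is the usual interior ellipticity.

At the boundary, $x_n$ can be replaced by $x_n+h_nk$ only for $k\in\Lambda$. So $\mathbb Z^d$ acts only partially, in the sense of [Exe17], on the set of tangent models. These models need not come from a flat boundary. For a disc, $\Lambda$ can be a half-lattice with finitely many additional points in the next row.

When we study a single tangent model, we move the origin to a point of $\partial H$, if there is one, and write $K_r=K(0,r)$. Then $H$ and $\mathcal P_0$ are invariant under dilations.

**Lemma 3.6.** *Suppose that a tangent model has the following property. Whenever $\beta\in(\mu,\mu+1)$, $r_n\to\infty$, $Av_n=0$ and $|v_n(k)|\le C(1+|k|/r_n)^\beta$, there is $P\in\mathcal P_0$ with*
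$$\liminf_n\max_{k\in\Lambda\cap K_{r_n}}|v_n(k)-P(k/r_n)|=0 .$$
*Then the model satisfies the condition of Definition 3.4.*

*Proof.* Let $v\notin\mathcal P_0$ be a solution as in Definition 3.4. Choose $\beta\in(\mu,\mu+1)$ larger than its growth exponent, and put
$$E(r)=r^{-\beta}\min_{P\in\mathcal P_0}\max_{\Lambda\cap K_r}|v-P| .$$
Then $E(r)>0$ for large $r$, and $E(r)\to0$. So there are $r_n\to\infty$ with $E(r)\le2E(r_n)$ for all $r\ge r_n$.

Let $P_n$ be a minimizer at $r_n$, and put $v_n=(v-P_n)/(r_n^\beta E(r_n))$. The minimizers at the radii $2^ir_n$ and $2^{i+1}r_n$ differ by at most $C(2^ir_n)^\beta E(r_n)$ on $K_{2^ir_n}$. Since they have degree at most $\mu<\beta$, summation over $i$ gives $|v_n(k)|\le C(1+|k|/r_n)^\beta$. But $v_n$ has distance $1$ from $\mathcal P_0$ on $\Lambda\cap K_{r_n}$, contrary to the hypothesis. ∎

### 3.3. Norms and stability

For boundary data $g$, put $\|g\|_s=\sum_j\|g_j\|_{C^{s-m_j}(\partial\Omega)}$. For a grid function $u$, put
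$$\|u\|_{s,g}=\inf\Big\{\|U\|_{C^s(\mathbb R^d)}+\sum_jh^{m_j-s}\sup_{\partial\Omega}|B_jU-g_j|\ :\ U=u\text{ on }\Lambda_h\Big\}.$$
This controls the difference quotients of $u$ up to order $\mu$, their Hölder quotients, and the defect in the boundary conditions.

Right hand sides are measured in a discrete $C^{s-\ell}$-norm. A *test* is a triple $\omega=(z,r,\varphi)$ with $r\ge h$, $\rho(z)\ge2r+2Rh$, and a scalar $\varphi\in C_c^\infty(\{|y|<1\})$ with $\|\varphi\|_{C^{\ell+1}}\le1$. With $\varphi_{z,r}(x)=\varphi((x-z)/r)$, put
$$\langle F,\omega\rangle=r^{\ell-s}h^{-\ell}\Big(\frac hr\Big)^d\sum_x\varphi_{z,r}(x)F(x),\qquad 
\|F\|_Y=h^{-s}\max_{\Lambda_h}|F|+\sup_\omega|\langle F,\omega\rangle| .$$
Tests involve only inner nodes. Clearly
$$\|F\|_Y\le Ch^{-\ell}\max_{\text{inner}}|F|+h^{-s}\max_{\text{boundary}}|F| . \tag{3.3}$$

**Definition 3.7.** The scheme is *$s$-stable* if, for all small $h$ and all $u$ and $g$,
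$$\|u\|_{s,g}\le C\big(\|A_hu-\mathcal R_hg\|_Y+\|g\|_s\big).$$

Since $A_h$ is a square matrix, it is then invertible.

**Lemma 3.8.** *For every test,*
$$\langle A_hu,\omega\rangle=r^{-s}\Big(\frac hr\Big)^d\sum_x\Psi(x)u(x),\qquad 
\Psi=r^\ell\sum_{|\alpha|\le\ell}(-\partial)^\alpha(\varphi_{z,r}a_\alpha)+O(h/r),$$
*with $\Psi$ supported in $K(z,r+Rh)$. In particular,*
$$|\langle A_hu,\omega\rangle|\le Cr^{-s}\max_{K(z,r+Rh)}|u| . \tag{3.4}$$
*The same holds in a tangent model, with $h=1$ and $L^0$ in place of $L$, whenever $K(z,r)$ has distance greater than $2R$ from the complement of $H$.*

*Proof.* Shifting the summation gives $\Psi(x)=(r/h)^\ell\sum_k\varphi_{z,r}(x-hk)\,a(x-hk,k,h)$. Apply (S2) to monomials. Since $a$ is smooth, we get
$$\sum_ka(x,k,h)\frac{k^\alpha}{\alpha!}=h^{\ell-|\alpha|}\big(a_\alpha(x)+O(h)\big),\qquad|\alpha|\le\ell,$$
together with the corresponding relations for $x$-derivatives. Taylor expansion to order $\ell$ finishes the proof. ∎

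By subtracting Taylor polynomials, one sees from (3.1) and (3.4) that $\|A_hu-\mathcal R_hg\|_Y\le C\|u\|_{s,g}$ for every scheme. So for a stable scheme, $A_h$ is a uniform isomorphism between the norms $\|\cdot\|_{s,0}$ and $\|\cdot\|_Y$.

**Lemma 3.9.** *Let $(\Lambda,D)$ be either $(h^{-1}\Lambda_h,h^{-1}D_h)$ with $h$ small, or the corresponding pair of a tangent model. There is a linear map $I$ from functions on $\Lambda$ to smooth functions on $\mathbb R^d$ such that $Iv=v$ on $\Lambda$ and*
$$|\nabla^i(Iv-P)(y)|\le C_i\max_{\Lambda\cap K(y,R')}|v-P|,\qquad y\in D,\ P\in\mathcal P,\ i\ge0. \tag{3.5}$$
*The constants $C_i$ and $R'$ are uniform.*

*Proof.* Let $(\psi_k)_{k\in\mathbb Z^d}$ be a partition of unity formed by the translates of one test function. If the support of $\psi_k$ meets $D$, there is a translate of $\{0,\dots,\mu\}^d$ in $\Lambda$ at bounded distance from $k$. Let $\Pi_kv\in\mathcal P$ be the least squares fit to $v$ on this set, and put $I'v=\sum\psi_k\Pi_kv$. Choose $\zeta\in C_c^\infty(\{|y|<\frac12\})$ with $\zeta(0)=1$, and put
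$$Iv=I'v+\sum_{k\in\Lambda}\zeta(\cdot-k)\,(v-I'v)(k).$$
This operator interpolates, is local, and reproduces $\mathcal P$ on $D$. This gives (3.5). ∎

We write $I_h$ for the corresponding operator on $\Lambda_h$.

## 4. Stability criterion

### 4.1. Sufficiency

**Proposition 4.1.** *The discrete complementing condition implies $s$-stability for every $s\in(\mu,\mu+1)$.*

*Proof.* Functions in $C^s(D_h)$ extend to $\mathbb R^d$ with uniformly bounded norm. So it suffices to estimate
$$\|I_hu\|_{C^s(D_h)}+\sum_jh^{m_j-s}\sup_{\partial\Omega}|B_jI_hu-g_j| . \tag{4.1}$$
Suppose that the estimate fails. Then there are $h=h_n\to0$, $u_n$ and $g_n$ for which (4.1) equals $1$, while
$$\|A_hu_n-\mathcal R_hg_n\|_Y+\|g_n\|_s\to0 .$$
Let $U_n$ be extensions of $I_hu_n|_{D_h}$ that are bounded in $C^s(\mathbb R^d)$. We pass to subsequences freely.

**1.** The $U_n$ converge in $C^\mu_{\rm loc}$ to some $U$ with $BU=0$ on $\partial\Omega$. Lemma 3.8, applied with fixed tests, gives $LU=0$ in $\Omega$. By Assumption 2.1, $U=0$ on $\overline\Omega$. Hence $\|U_n\|_{C^\mu(D_h)}\to0$.

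**2.** Let $x_n\in D_h$ and $h\le r_n\to0$. Let $T_n\in\mathcal P$ be the Taylor polynomial of $U_n$ at $x_n$, so that $\|T_n\|\to0$. The functions
$$V_n(y)=r_n^{-s}(U_n-T_n)(x_n+r_ny)$$
converge in $C^\mu_{\rm loc}$ to some $V$ with $|V(y)|\le C|y|^s$. The rescaled domains converge to a model domain $H$.

If $H$ is a half-space, define on the rescaled boundary
$$q_{j,n}(y)=r_n^{m_j-s}(g_{j,n}-B_jT_n)(x_n+r_ny).$$
Then
$$B_{j,n}V_n(y)-q_{j,n}(y)=r_n^{m_j-s}(B_jU_n-g_{j,n})(x_n+r_ny), \tag{4.2}$$
where the rescaled operators $B_{j,n}$ converge to $B_j^0$. The right hand side is at most $(h/r_n)^{s-m_j}\le1$ in modulus, so $q_{j,n}$ is locally bounded. In graph coordinates over the tangent plane,
$$[q_{j,n}]_{s-m_j}\le C\|g_{j,n}-B_jT_n\|_{C^{s-m_j}(\partial\Omega)}\to0 .$$
Therefore $q_{j,n}$ converges locally uniformly to a polynomial $q_j$ on $\partial H$ of degree at most $\mu-m_j$.

**3.** Suppose that $r_n/h\to\infty$. Then (4.2) gives $B^0V=q$. Take $z\in H$ at distance greater than $2r$ from $\partial H$, and use the tests $\omega_n=(x_n+r_nz,r_nr,\varphi)$. We have
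$$\langle A_hu_n,\omega_n\rangle\to0,\qquad \langle A_hT_n,\omega_n\rangle=O(r_n^{\ell-s})\to0 .$$
By Lemma 3.8, $L^0V=0$ in $H$. By Lemma 2.3, $V$ agrees on $\overline H$ with an element of $\mathcal P$.

**4.** Suppose that $r_n=h$ and $x_n\in\Lambda_h$. Let $(H,\Lambda,A)$ be the resulting tangent model, and put $v=V|_\Lambda$. Write
$$A_hu_n-\mathcal R_hg_n=A_h(U_n-T_n)+(A_hT_n-\mathcal R_hBT_n)-\mathcal R_h(g_n-BT_n).$$
Divide by $h^s$ and let $n\to\infty$. The middle term disappears by (3.1), and we obtain $Av=\mathcal Rq$.

Choose $Q$ as in Lemma 2.2, with $Q=0$ if $H=\mathbb R^d$. By (3.2), $A(v-Q)=0$. The complementing condition shows that $v$ is the restriction of some $P\in\mathcal P$ with $B^0P=q$.

By (3.5), $V_n-P$ tends to zero with all derivatives on bounded parts of the rescaled sets $D_h$. Thus $\nabla^{\mu+1}V_n\to0$ there, and (4.2) tends to zero locally uniformly.

**5.** Since (4.1) equals $1$, Step 1 leaves two possibilities.

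The first is that $h^{m_j-s}|B_jU_n-g_{j,n}|\ge c>0$ at some boundary points. This contradicts Step 4, applied at nearby nodes.

The second is that there are distinct $x_n,x_n'\in D_h$ with
$$|\nabla^\mu U_n(x_n)-\nabla^\mu U_n(x_n')|\ge c\,|x_n-x_n'|^{s-\mu}.$$
By Step 1, $|x_n-x_n'|\to0$. If $|x_n-x_n'|=O(h)$, join the two points in $D_h$ by a path of comparable length. Step 4, applied at a nearby node, gives a contradiction. Otherwise apply Step 3 with $r_n=|x_n-x_n'|$. Then $\nabla^\mu V$ takes different values at two points of $\overline H$, which is again a contradiction. ∎

### 4.2. Necessity

Fix a tangent model. For a solution of $Av=0$, put $V=Iv$ and
$$M(r)=[V]_{s,D\cap K_r}+\sum_j\sup_{\partial H\cap K_r}|B_j^0V| .$$

**Lemma 4.2.** *If the scheme is $s$-stable, there are $r_0$ and $C$, independent of $v$, such that*
$$M(r)\le4^{-\mu-1}M(4r)+Cr^{-s}\max_{\Lambda\cap K_{5r}}|v|,\qquad r\ge r_0 .$$

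*Proof.* **1.** Let $0<\varepsilon\le1/10$, and let $r\ge3R/\varepsilon$ be large. In this proof $C$ does not depend on $\varepsilon$. Put
$$\mathcal E=\varepsilon M(4r)+C_\varepsilon r^{-s}\sup_{D\cap K_{4r}}|V| .$$
For a suitable $C_\varepsilon\ge\varepsilon^{-s}$, the interpolation inequality on the convex set $D\cap K_{4r}$ gives
$$\sum_{i\le\mu}r^{i-s}\sup_{D\cap K_{4r}}|\nabla^iV|\le\mathcal E .$$

Let $\chi=\chi_0(\cdot/r)$, where $\chi_0$ is a fixed cutoff that equals $1$ on $K_2$ and is supported in $K_3$. Put
$$W=\chi V,\qquad W_z=(\chi-\chi(z))V,\qquad g_j=B_j^0(\chi V)-\chi B_j^0V .$$
The function $g_j$ involves only derivatives of $V$ of order less than $m_j$. By the Leibniz rule,
$$[g_j]_{s-m_j,\partial H}\le C\mathcal E,\qquad [W_z]_{s,D\cap K(z,2\varepsilon r)}\le C\mathcal E\quad(z\in D). \tag{4.3}$$

**2.** Let $F=AW-\mathcal Rg$. Since $Av=0$, we have $AW=AW_z$ for every $z$. Hence, for $k\in\Lambda$,
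$$F(k)=(AW_k-\mathcal RB^0W_k)(k)+\mathcal R\big((\chi-\chi(k))B^0V\big)(k).$$
In the first term, subtract the Taylor polynomial of $W_k$ at $k$, and use (3.2) and (4.3). The second term is at most $Cr^{-1}M(4r)$. Thus $|F|\le C\mathcal E$.

For a test $\omega$ with centre $z$ and radius at most $\varepsilon r$, subtract the Taylor polynomial of $W_z$ at $z$. Then (3.4) and (4.3) give $|\langle F,\omega\rangle|\le C\mathcal E$.

**3.** Let $h=h_n$ be the sequence that defines the model, and let $y_n(x)$ be the rescaled coordinate. Put
$$u_n=h^sW\circ y_n\ \text{ on }\Lambda_h,\qquad g_{j,n}=h^{s-m_j}g_j\circ y_n\ \text{ on }\partial\Omega .$$
The rescaled boundaries converge smoothly on bounded sets. So (4.3) gives $\limsup\|g_n\|_s\le C\mathcal E$.

In the rescaled coordinate, $h^{-s}(A_hu_n-\mathcal R_hg_n)$ is supported in a fixed finite set and converges to $F$. Step 2 therefore bounds its maximum and the tests of radius at most $\varepsilon rh$. By (3.4), larger tests contribute at most $C(\varepsilon r)^{-s}\max_\Lambda|W|\le C\mathcal E$. Stability now yields
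$$\limsup_n\|u_n\|_{s,g_n}\le C\mathcal E .$$

**4.** Take almost optimal extensions of $u_n$, divide them by $h^s$, and rescale. Their seminorms are bounded and their values at the nodes are prescribed, so they are locally bounded in $C^s$. A limit $\widetilde W$ satisfies
$$\widetilde W=W\text{ on }\Lambda,\qquad[\widetilde W]_{s,\mathbb R^d}\le C\mathcal E,\qquad|B_j^0\widetilde W-g_j|\le C\mathcal E\text{ on }\partial H .$$
We have $\widetilde W=v$ on $\Lambda\cap K_{2r}$, and $g=0$ on $K_{2r}$. Apply (3.5) with the Taylor polynomials of $\widetilde W$. On $D\cap K_r$ this gives
$$|\nabla^i(V-\widetilde W)|\le C\mathcal E\quad(i\le\mu),\qquad|\nabla^{\mu+1}V|\le C\mathcal E .$$
Use the second bound for pairs of points at distance at most $1$, and the first for all other pairs and for $B^0V$. We obtain $M(r)\le C\mathcal E$. It remains to choose $\varepsilon$ small and to bound $\sup|V|$ by (3.5). ∎

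**Proposition 4.3.** *If the scheme is $s$-stable for one $s\in(\mu,\mu+1)$, it satisfies the discrete complementing condition.*

*Proof.* We check the hypothesis of Lemma 3.6. Let $v_n$, $r_n$ and $\beta$ be as there, and let $M_n$ be the function $M$ of $v_n$. By (3.5), $M_n(r)=O(r^\beta)$ as $r\to\infty$. Since $\beta<\mu+1$, we may iterate Lemma 4.2 indefinitely. For $t\ge1$ this gives
$$M_n(tr_n)\le C\sum_{i\ge0}4^{-i(\mu+1)}(4^itr_n)^{-s}(4^it)^\beta\le Cr_n^{-s}t^{\beta-s}.$$
Hence $Z_n(y)=(Iv_n)(r_ny)$ is locally bounded in $C^s$ on $r_n^{-1}D$, and $B_j^0Z_n=O(r_n^{m_j-s})$ locally on $\partial H$.

A subsequence converges to some $Z\in C^\mu(\overline H)$ of growth $O(|y|^\beta)$ with $B^0Z=0$. By Lemma 3.8, $L^0Z=0$. By Lemma 2.3, $Z\in\mathcal P_0$. Equicontinuity gives the convergence required in Lemma 3.6. ∎

### 4.3. The criterion

Propositions 4.1 and 4.3 prove the main result.

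**Theorem 4.4.** *Under Assumption 2.1, the following are equivalent for every scheme:*

1. *it is $s$-stable for some $s\in(\mu,\mu+1)$;*
2. *it is $s$-stable for all $s\in(\mu,\mu+1)$;*
3. *it satisfies the discrete complementing condition.*

We then call the scheme *stable*.

**Corollary 4.5.** *Suppose that the scheme is stable.*

*(i) Let $A_hu=F_h$. If $F_h-A_hU$ is $O(h^{\ell+p_1})$ at inner nodes and $O(h^{p_2})$ at boundary nodes, then $\|u-U\|_{s,0}=O(h^{p_1}+h^{p_2-s})$.*

*(ii) For every smooth $g$, the problem $LU=0$, $BU=g$ has a solution in $C^\mu(\overline\Omega)$.*

*Proof.* Part (i) follows from (3.3). For (ii), solve $A_hu_h=\mathcal R_hg$. Then $\|u_h\|_{s,g}$ is bounded. A limit of almost optimal extensions satisfies $BU=g$, and it satisfies $LU=0$ by Lemma 3.8. ∎

**Example 4.6.** Let $L=\Delta$ and $B=\partial_{\mathbf n}-1$, with $\mathbf n$ the inner normal. Let $\Lambda_h=\Omega\cap h\mathbb Z^d$. Use the standard $(2d+1)$-point stencil where $\rho>h$. At the remaining nodes put
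$$A_hu(x)=\hat u(x+dh\,\mathbf n)-(1+dh)u(x),$$
where $\hat u$ is the multilinear interpolant and $\mathbf n$ is taken at the nearest boundary point. This scheme, for which $\mu=1$, is stable.

Indeed, Remark 3.5 covers the interior models. In a boundary model, take real $v_n$ as in Lemma 3.6. By interior estimates, a subsequence of the rescaled functions converges in $H$. All rows are of positive type. So the upper and lower relaxed limits are viscosity sub- and supersolutions of the Neumann problem in $H$, as in [BS91]. Their even reflections are sub- and superharmonic and agree almost everywhere, hence everywhere. The convergence is therefore locally uniform up to $\partial H$. The limit is an even entire harmonic function of subquadratic growth, so it belongs to $\mathcal P_0$.

## 5. The Gibou–Fedkiw scheme

Let $d\in\{2,3\}$, and consider $-\Delta U=f$ in $\Omega$, $U=g$ on $\partial\Omega$. Put $\Lambda_h=\Omega\cap h\mathbb Z^d$.

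A *chord* is a component of the intersection of $\Omega$ with a grid line. On each chord, $-h^2\partial_i^2$ is replaced by the stencil $\frac1{12}(1,-16,30,-16,1)$. The missing values beyond an end point are taken from the cubic that interpolates $g$ at this end point and $u$ at the three nearest nodes. The contributions of the $d$ directions are added. This is the scheme of [GF05].

Implementations differ in their treatment of degenerate cuts, so we fix our convention. Nothing is modified when a node is very close to the boundary. On a chord with one or two nodes, we use the polynomial through these nodes and both end points.

Let $A_h$ be the resulting matrix for $g=0$. Its entries are not uniformly bounded. We therefore put $\delta=\min(1,\rho/h)$ and use the unknown $\sigma=u/\delta$. A chord is *long* if it has at least five nodes, and *short* otherwise.

**Lemma 5.1.** *The matrices $A_h\delta$ form a scheme with $R=2$. Short chords contribute $O(h)$ to their entries.*

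*Proof.* Let $t_1h$ and $t_2h$ be the distances from a node $x$ to the ends of a chord. If the chord is long, Lagrange's formula bounds its entries in column $x$ by $C/\min(t_1,t_2,1)$. Also $\delta(x)\le\min(t_1,t_2,1)$.

If the chord is short, its entries in column $x$ are at most $C/(t_1t_2)$. Since $\rho$ is smooth near $\partial\Omega$ and vanishes at both ends, $\rho(x)\le Ch^2t_1t_2$.

This proves (S1) and the last assertion. Condition (S2) is clear, and (S3) holds by Example 3.2. ∎

Let $A_h'$ be the part of $A_h$ that comes from long chords. We use unweighted $\ell^2$-products. We write $\nabla_{\mathbb Z}\sigma$ for the nearest neighbour differences of $\sigma$, extended by zero to the whole grid.

**Lemma 5.2.** *There are uniformly bounded diagonal matrices $T_h$, equal to $1$ at inner nodes, such that for small $h$ and real $\sigma$*
$$(T_h\sigma,A_h'\delta\sigma)\ge c\|\nabla_{\mathbb Z}\sigma\|^2 .$$

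*Proof.* **1.** Put $u=\delta\sigma$. Number the nodes of a long chord $1,\dots,n$. Including the extrapolated values, put $\eta_j=u_{j+1}-u_j$ and $w_j=\eta_j-\eta_{j-1}$. Let $\theta h$, with $0<\theta\le1$, be the distance from node $1$ to the adjacent end. Put
$$\kappa=\frac6{(\theta+1)(\theta+2)}\in[1,3],\qquad\lambda=\frac{1-\theta}{\theta+2}\in[0,\tfrac12],\qquad y=\frac{\kappa u_1}\theta .$$
Newton's formula for the cubic gives $-w_1=y-\kappa\eta_1+\lambda w_2$. The fourth difference at node $1$ vanishes. So the contributions $b_j$ of the chord to $A_h'u$ are
$$\begin{aligned}
b_1&=-w_1=y-(\kappa+\lambda)\eta_1+\lambda\eta_2,\\
12b_2&=-y+(14+\kappa+\lambda)\eta_1-(15+\lambda)\eta_2+\eta_3,\\
12b_j&=-\eta_{j-2}+15\eta_{j-1}-15\eta_j+\eta_{j+1},\qquad3\le j\le n-2,
\end{aligned}\tag{5.1}$$
and symmetrically at the other end.

The matrix acting on $(\eta_1,\dots,\eta_{n-1})$ in (5.1) has absolute row sums at most $4$ and absolute column sums at most $121/24$. By Schur's test, its norm is less than $9/2$.

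**2.** For $2\le j\le n-1$ we have $b_j=-w_j+\frac1{12}(w_{j-1}-2w_j+w_{j+1})$. Summation by parts gives
$$\sum_{j=1}^nu_jb_j=\sum_{j=1}^{n-1}\eta_j^2+\frac1{12}\sum_{j=2}^{n-1}w_j^2+\frac{Q+Q'}{12}.$$
Here $Q=12u_1\eta_1-u_1w_2-(11u_1-\eta_1)w_1$, and $Q'$ is the analogous term at the other end. Substituting for $u_1$ and $w_1$, we find
$$Q=\frac{11\theta}\kappa y^2+y(\alpha_1\eta_1+\alpha_2\eta_2)+\kappa\eta_1^2-\lambda\eta_1w_2,$$
where
$$\alpha_1=4\theta^3+\tfrac{13}2\theta^2-\tfrac{17}2\theta-1,\qquad\alpha_2=\tfrac\theta2(3-\theta-4\theta^2).$$
On $[0,1]$ we have $|\alpha_1|\le1+\frac{17}2\theta$ and $|\alpha_2|\le\frac32\theta$. Hence
$$\alpha_1^2+\alpha_2^2\le1+17\theta+75\theta^2\le1+264\,\theta/\kappa .$$
Moreover, $\kappa\eta_1^2-\lambda\eta_1w_2+w_2^2\ge0$. Completing squares gives
$$Q+w_2^2+6\eta_1^2+6\eta_2^2\ge\Big(\frac{11\theta}\kappa-\frac{\alpha_1^2+\alpha_2^2}{24}\Big)y^2\ge-\frac{y^2}{24}. \tag{5.2}$$

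**3.** Let $Y(x)$ be the sum of the numbers $y$ over all ends of long chords whose first node is $x$. All of them have the sign of $u(x)$, so $\sum y^2\le\|Y\|^2$. Let $\|\eta\|$ be the $\ell^2$-norm of all differences between consecutive nodes of long chords. By (5.2),
$$(u,A_h'u)\ge\tfrac12\|\eta\|^2-\tfrac1{288}\|Y\|^2 .$$
Each node is the second node of at most three ends. So (5.1) gives
$$(Y,A_h'u)\ge\Big(1-\frac{\sqrt3}{12}\Big)\|Y\|^2-\frac{9\sqrt3}2\|Y\|\|\eta\|\ge\frac{17}{20}\|Y\|^2-8\|Y\|\|\eta\| .$$
Consequently,
$$\big(u+\tfrac1{72}Y,\,A_h'u\big)\ge\tfrac12\|\eta\|^2-\tfrac19\|Y\|\|\eta\|+\tfrac1{120}\|Y\|^2\ge c\big(\|\eta\|^2+\|Y\|^2\big),$$
because $\frac1{81}<\frac1{60}$. Define $T_h$ by $T_h\sigma=u+\frac1{72}Y$. It is diagonal, and it is bounded because $\delta\le\theta$ at first nodes.

**4.** It remains to bound $\|\nabla_{\mathbb Z}\sigma\|$. An edge whose ends both satisfy $\rho\ge h$ lies on a long chord, and $\sigma=u$ at these ends. All other edges involve only nodes with $\rho<2h$.

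At such a node $x$, choose a signed coordinate direction in which the derivative of $\rho$ is at least $1/\sqrt3$. For small $h$, this derivative is at least $1/2$ within ten mesh widths of $x$. So the chord through $x$ in this direction is long, and $x$ is among its first five nodes.

At the first node, $\delta\ge\theta/2$, so $|\sigma|\le2|y|\le2|Y|$. At the next four nodes, $\delta\ge1/2$ and $|u|\le|y|+|\eta_1|+\dots+|\eta_4|$. Summing over $x$ gives $\sum_{\rho<2h}\sigma^2\le C(\|\eta\|^2+\|Y\|^2)$. ∎

**Lemma 5.3.** *The scheme $A_h\delta$ satisfies the discrete complementing condition.*

*Proof.* The interior symbol is $\sum_i\big(4\sin^2\frac{\xi_i}2+\frac43\sin^4\frac{\xi_i}2\big)$, so Remark 3.5 covers the interior models.

Let $(H,\Lambda,A)$ be a boundary model. By Lemmas 5.1 and 5.2,
$$(T\sigma,A\sigma)\ge c\|\nabla_{\mathbb Z}\sigma\|^2$$
for finitely supported real $\sigma$, where $T$ is a limit of the $T_h$. Write $TA=A^0+A^1$, where $A^0$ is the symmetric interior stencil truncated to $\Lambda$. The nonzero rows of $A^1$ lie within distance $2R$ of $\partial H$.

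Let $v$ be a real solution of $Av=0$ of growth $O(|k|^{\beta_0})$, with $\beta_0<1$. Let $\chi$ be the cutoff from Lemma 4.2. Then
$$c\|\nabla_{\mathbb Z}(\chi v)\|^2\le(\chi v,[A^0,\chi]v)+(\chi v,[A^1,\chi]v).$$
By symmetry, the first term equals $-\frac12\sum_{k,m}A^0(k,m)v(k)v(m)(\chi(k)-\chi(m))^2$. It is at most $Cr^{-2}\sum_{K_{4r}}v^2$.

Since $\chi v$ vanishes outside $\overline H$, its $\ell^2$-norm on the boundary layer is at most $C\|\nabla_{\mathbb Z}(\chi v)\|$. So the second term is at most $Cr^{-1}\|\nabla_{\mathbb Z}(\chi v)\|\,(\sum_{K_{4r}}v^2)^{1/2}$. For large $r$ we obtain
$$\sum_{K_r}|\nabla_{\mathbb Z}v|^2\le Cr^{-2}\sum_{K_{4r}}v^2 . \tag{5.3}$$

Suppose that $v\ne0$. Choose $\beta\in(\max(\beta_0,0),1)$ and put $E(r)=r^{-d-2\beta}\sum_{K_r}v^2$, so that $E(r)\to0$. Choose $r_n\to\infty$ with $E(r)\le2E(r_n)$ for $r\ge r_n$. Extend $v$ by zero, interpolate multilinearly, and consider
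$$v(r_ny)\big/\big(r_n^\beta E(r_n)^{1/2}\big).$$
By (5.3), these functions are bounded in $H^1_{\rm loc}(\mathbb R^d)$. A subsequence converges in $L^2_{\rm loc}$ to some $V$ with $\int_{K_1}V^2=1$ and $\int_{K_t}V^2\le Ct^{d+2\beta}$ for $t\ge1$.

The function $V$ vanishes outside $H$, and it is harmonic in $H$ by Lemma 3.8. Its odd reflection is an entire harmonic function of sublinear growth, hence zero. This is a contradiction. ∎

**Theorem 5.4.** *For all small $h$, the matrix $A_h$ is invertible and*
$$\max_{\Lambda_h}|u|\le C\Big(h^{-2}\max_{\rm inner}|A_hu|+\max_{\rm boundary}|A_hu|\Big). \tag{5.4}$$
*If $U\in C^6(\overline\Omega)$, the maximum norm error of the scheme is $O(h^4)$ on all grids on which no chord has exactly one node. It is $O(h^3)$ on all grids.*

*Proof.* By Theorem 4.4 and Lemma 5.3, $A_h\delta$ is $\frac12$-stable. Note that $|u|\le|\sigma|$. If $A_hu$ vanishes at the boundary nodes, (5.4) follows from (3.3).

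By linearity, it remains to treat real $u$ with $A_hu=0$ at inner nodes and $|A_hu|\le1$ at boundary nodes. Stability gives an extension of $\sigma$ with $C^{1/2}$-norm at most $Ch^{-1/2}$ and with bounded boundary values. Hence
$$|u|\le C(1+\rho/h)^{1/2}. \tag{5.5}$$

We use the interior estimate of Thomée and Westergren [TW68] for the fourth order stencil. If $u$ solves the homogeneous equation in a ball with a radius of $t$ mesh widths, $t$ large, its fourth differences at the centre are at most $Ct^{-4}\max|u|$.

Let $\Delta_i$ be the undivided central second difference in direction $i$. At inner nodes, $\sum_i\Delta_iu=\frac1{12}\sum_i\Delta_i^2u$. With (5.5), we get for a large constant $t_0$
$$\Big|\sum_i\Delta_iu\Big|\le C(h/\rho)^3\qquad\text{where }\rho\ge t_0h .$$

Let $\tilde\rho$ be smooth and positive in $\Omega$ and equal to $\rho$ near $\partial\Omega$. Put $w=h/\tilde\rho+C_1h|x|^2$. Near $\partial\Omega$,
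$$\sum_i\Delta_i(h/\rho)=(h/\rho)^3\big(2+O(\rho)+O(h^2/\rho^2)\big).$$
So for large $t_0$ and $C_1$ we have $\sum_i\Delta_iw\ge c(h/\rho)^3$ wherever $\rho\ge t_0h$.

Thus $\pm u+C_2w$ is subharmonic for the standard discrete Laplacian on this set, if $C_2$ is large. On the adjacent layer of nodes it is bounded, by (5.5). The maximum principle gives $|u|\le C$, which proves (5.4).

The truncation error is $O(h^6)$ at inner nodes. Cubic extrapolation has error $O(h^4)$ for all $\theta$. So the truncation error is $O(h^4)$ at boundary nodes, except on chords with one node, where it is $O(h^3)$. The error bounds follow from (5.4). ∎

**Remark 5.5.** For smooth data, the exceptional chords can be corrected. At the node $x$ of such a chord in direction $i$, the truncation error is $ch^3\partial_i^3U(x)+O(h^4)$, with a known $|c|\le1/3$.

Write $U=G+\rho W$ near $\partial\Omega$, where $G$ is a smooth extension of $g$. Since $\rho(x)=O(h^2)$ and $\partial_i\rho(x)=O(h)$, we have at $x$
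$$\partial_i^3U=\partial_i^3G+W\partial_i^3\rho+3\,\partial_iW\,\partial_i^2\rho+O(h).$$
Replace $W$ and $\partial_iW$ by a value and a difference quotient of $(u-G)/\rho$, taken at two adjacent nodes near $x$ with $\rho\ge h$. Use the result to cancel the term of order $h^3$.

This changes the matrix entries by $O(h)$, so the tangent models are unchanged. The proof of Theorem 5.4 then gives the error $O(h^4)$ on every sufficiently fine grid.

## 6. An index obstruction

Let $\Omega\subset\mathbb R^3$ be a solid torus of revolution, with angular coordinates $(\phi_1,\phi_2)$ on $\partial\Omega$. Put $Z=\partial_{\phi_1}+i\partial_{\phi_2}$, and consider the scalar complex problem
$$\Delta U=f\ \text{ in }\Omega,\qquad BU=(Z+\tfrac12)U=g\ \text{ on }\partial\Omega . \tag{6.1}$$
The symbol of $Z$ does not vanish on nonzero tangential covectors, so the Shapiro–Lopatinskii condition holds. The eigenvalues of $B$ on $\partial\Omega$ are $in_1-n_2+\frac12\ne0$, with $n_1,n_2\in\mathbb Z$. Inverting $B$ reduces (6.1) to the Dirichlet problem. Hence (6.1) satisfies Assumption 2.1 and is uniquely solvable for all smooth data.

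**Theorem 6.1.** *No scheme for (6.1) with real interior coefficients $a(x,k,h)$ is stable. In particular, the seven-point Laplacian has no stable closure in the sense of Definition 3.1.*

*Proof.* **1.** Give $\partial\Omega$ the complex structure with coordinate $\phi_1+i\phi_2$. Pull back the tautological line bundle by a smooth map $\partial\Omega\to\mathbb{CP}^1$ of degree one. We obtain a smooth family $\pi$ of rank one orthogonal projections on $\mathbb C^2$ whose range $E$ has degree $-1$. Put $\pi'=1-\pi$ and
$$\widetilde B=\pi Z\pi+\pi'\overline Z\pi'=\pi B+\pi'\overline B+\Theta,$$
where $\Theta$ is a smooth matrix function. The problem $(\Delta,\widetilde B)$ for $\mathbb C^2$-valued functions satisfies the Shapiro–Lopatinskii condition, because its principal part is a direct sum at each point.

The operator $\pi Z\pi$ is a Cauchy–Riemann operator on $E$. The operator $\pi'\overline Z\pi'$ is one on the range of $\pi'$, for the conjugate complex structure. This reverses the orientation, so the second bundle also has degree $-1$.

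Line bundles of negative degree have no nonzero holomorphic sections. Thus $\widetilde B$ is injective on $\partial\Omega$, and $(\Delta,\widetilde B)$ satisfies Assumption 2.1. By the Riemann–Roch theorem in genus one, $\widetilde B$ has index $-2$. So there is a smooth $g$ for which $\widetilde BU=g$ has no $C^1$-solution.

**2.** Suppose that $A_h$ is a stable scheme for (6.1) with real interior coefficients. Let $\nu_x$ be its measures. By Theorem 4.4 it satisfies the discrete complementing condition. So does the complex conjugate scheme $\overline A_h$ for $(\Delta,\overline B)$. The two schemes have the same nodes and agree at inner nodes.

Define $\widetilde A_h$ on $\mathbb C^2$-valued functions as follows. At inner nodes, let it act componentwise as $A_h$. At a boundary node $x$ with nearest boundary point $x'$, put $\tilde\nu_x=\pi(x')\nu_x+\pi'(x')\overline{\nu}_x$ and
$$\widetilde A_hu(x)=\pi(x')A_hu(x)+\pi'(x')\overline A_hu(x)+h\,\tilde\nu_x(\partial\Omega)\,\Theta(x')u(x).$$
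The functions $\pi$ and $\Theta$ vary by $O(h)$ on the support of $\nu_x$. Hence (3.1) holds for $\widetilde B$, with the columns of $\tilde\nu_x$ as measures. So $\widetilde A_h$ is a scheme for $(\Delta,\widetilde B)$.

**3.** The interior tangent models of $\widetilde A_h$ are two copies of those of $A_h$. Its boundary models have the form $\pi(p)A+\pi'(p)\overline A$, where $A$ is a tangent model of $A_h$. In both cases the model is a direct sum of models that satisfy the discrete complementing condition.

By Theorem 4.4, $\widetilde A_h$ is stable. By Corollary 4.5(ii), the equation $\widetilde BU=g$ has a $C^1$-solution for every smooth $g$. This contradicts Step 1. ∎

## References

[ADN64] S. Agmon, A. Douglis, L. Nirenberg, *Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II*, Comm. Pure Appl. Math. 17 (1964), 35–92.

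[AL87] M. Avellaneda, F.-H. Lin, *Compactness methods in the theory of homogenization*, Comm. Pure Appl. Math. 40 (1987), 803–847.

[BH64] J. H. Bramble, B. E. Hubbard, *New monotone type approximations for elliptic problems*, Math. Comp. 18 (1964), 349–367.

[BS83] K. P. Bube, J. C. Strikwerda, *Interior regularity estimates for elliptic systems of difference equations*, SIAM J. Numer. Anal. 20 (1983), 653–670.

[BS91] G. Barles, P. E. Souganidis, *Convergence of approximation schemes for fully nonlinear second order equations*, Asymptotic Anal. 4 (1991), 271–283.

[CCCP26] A. Coco, A. Coclite, S. Clain, R. M. S. Pereira, *Efficient and well-conditioned ghost-point discretization of boundary operators on unfitted domains*, arXiv:2604.15539.

[DGJL17] D. Devendran, D. T. Graves, H. Johansen, T. Ligocki, *A fourth-order Cartesian grid embedded boundary method for Poisson's equation*, Commun. Appl. Math. Comput. Sci. 12 (2017), 51–79.

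[Exe17] R. Exel, *Partial Dynamical Systems, Fell Bundles and Applications*, Amer. Math. Soc., 2017.

[GF05] F. Gibou, R. Fedkiw, *A fourth order accurate discretization for the Laplace and heat equations on arbitrary domains, with applications to the Stefan problem*, J. Comput. Phys. 202 (2005), 577–601.

[Hac81] W. Hackbusch, *On the regularity of difference schemes*, Ark. Mat. 19 (1981), 71–95.

[Hac83] W. Hackbusch, *On the regularity of difference schemes. Part II*, Ark. Mat. 21 (1983), 3–28.

[HS25] B. Han, J. Sim, *Convergent sixth-order compact finite difference method for variable-coefficient elliptic PDEs in curved domains*, arXiv:2501.10358.

[Joh74] C. G. L. Johnson, *Estimates near plane portions of the boundary for discrete elliptic boundary problems*, Math. Comp. 28 (1974), 909–935.

[NN81] H. B. Nielsen, M. Ninomiya, *Absence of neutrinos on a lattice I*, Nuclear Phys. B 185 (1981), 20–40.

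[RRS04] V. Rabinovich, S. Roch, B. Silbermann, *Limit Operators and Their Applications in Operator Theory*, Birkhäuser, 2004.

[Sim97] L. Simon, *Schauder estimates by scaling*, Calc. Var. Partial Differential Equations 5 (1997), 391–407.

[Ste91] R. Stevenson, *Discrete Sobolev spaces and regularity of elliptic difference schemes*, RAIRO Modél. Math. Anal. Numér. 25 (1991), 607–640.

[SW38] G. H. Shortley, R. Weller, *The numerical solution of Laplace's equation*, J. Appl. Phys. 9 (1938), 334–348.

[SWB90] J. C. Strikwerda, B. A. Wade, K. P. Bube, *Regularity estimates up to the boundary for elliptic systems of difference equations*, SIAM J. Numer. Anal. 27 (1990), 292–322.

[TW68] V. Thomée, B. Westergren, *Elliptic difference equations and interior regularity*, Numer. Math. 11 (1968), 196–210.
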